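\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\V{\mathcal V}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\lk}{\mathop{\rm link}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\bl}{\bar\lambda}

\begin{document}

\title[Cohomological rigidity up to finite ambiguity]{Cohomological rigidity up to finite ambiguity for manifolds defined by flag polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 57S12, 57R20; secondary: 14M25, 52B05}

\begin{abstract}
A family of closed manifolds is cohomologically rigid up to finite ambiguity if only finitely many diffeomorphism types in it share any given integral cohomology ring. We prove that, in every dimension, this holds for all quasitoric manifolds over flag polytopes and all toric manifolds with flag fans. Finiteness cannot be improved to uniqueness, because of the recent counterexamples of Fu, Gong, Ivanov and Li over cubes.

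The main step is that the cohomology ring of such a manifold determines its total Pontryagin class up to finitely many possibilities. It also follows that, in real dimension at least~$6$, a subgroup of finite index in the automorphism group of the cohomology ring is realised by diffeomorphisms. The proof differentiates along the Zariski closure of the set of all toric presentations of a fixed ring. It combines the integrality of these presentations with the combinatorics of separating suspensions in flag spheres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
How many closed smooth manifolds can have the same integral cohomology ring? For formal simply connected manifolds of dimension at least~$5$, Sullivan's theory~\cite{sull77,kr-tr91} gives a clean answer: there are finitely many once the Pontryagin classes are also fixed. Without this proviso there are often infinitely many, as the homotopy complex projective spaces show.

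Toric and quasitoric manifolds are simply connected and formal. Masuda and Suh~\cite{ma-su08} asked whether these manifolds are distinguished from one another by their cohomology rings, and whether isomorphisms of the rings preserve the Pontryagin classes. Two of the main positive results concern \emph{flag} polytopes, in which pairwise intersecting facets always have a common point. Buchstaber, Erokhovets, Masuda, Panov and Park~\cite{bemp17} proved cohomological rigidity over flag $3$-polytopes without $4$-belts, and Fan, Ma and Wang~\cite{f-m-w} extended this to flag spheres of any dimension that satisfy their separable circuit condition. For Bott manifolds, which are the toric manifolds over cubes, Choi, Masuda and Murai~\cite{c-m-m15} proved the invariance of the Pontryagin classes, and Choi, Hwang and Jang~\cite{c-h-j} proved rigidity.

The general rigidity problem has recently been solved in the negative by Fu, Gong, Ivanov and Li~\cite{fgil}. Their examples include quasitoric manifolds over the $n$-cube, for every $n\ge4$, that have isomorphic cohomology rings and are not homotopy equivalent. So rigidity fails even for flag polytopes, and the question becomes how badly it fails.

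We show that for flag polytopes the failure is always finite. \emph{If $M$ is a quasitoric manifold over a flag polytope, or a toric manifold with a flag fan, then the toric and quasitoric manifolds with cohomology ring $H^*(M)$ fall into finitely many diffeomorphism types} (Theorem~\ref{maindiff}). There is no restriction on the dimension, on the belts of the polytope or on the characteristic function. The theorem is deduced from a statement about Pontryagin classes: their images under all ring isomorphisms onto $H^*(M)$ form a finite set (Theorem~\ref{mainpont}). The same statement gives a virtual form of strong rigidity: in real dimension at least~$6$, the ring automorphisms induced by diffeomorphisms form a subgroup of finite index (Theorem~\ref{mainaut}).

The flag class is large. It contains cubes, products of polygons with at least four sides, Pogorelov polytopes, permutohedra and associahedra, and it is closed under products. Barycentric subdivisions are flag, so every toric manifold has an equivariant blow-up in the class. Besides the rigidity theorems above, the closest earlier finiteness result is due to Wiemeler~\cite{wiem15}. It applies to certain quasitoric manifolds and requires the first Pontryagin class as part of the data.

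The method of~\cite{bemp17,f-m-w} is to recover the characteristic pair from the ring. This is impossible for general flag polytopes: the Hirzebruch surfaces already give infinitely many inequivalent pairs with the same ring. We let the pairs vary instead. The classes $v_a$ of the characteristic submanifolds, taken over all presentations of a fixed ring, form a set of lattice points. We prove that $\prod(1+v_a^2)$ is constant on each irreducible component of the Zariski closure of this set, by showing that its derivative vanishes. Integrality enters in two ways. A primitive lattice vector which moves only by rescaling cannot move at all, and the signature of each invariant $4$-manifold is a bounded integer. The first fact excludes all local rescalings of the classes $v_a$, except in parts of the manifold that fibre over a $4$-manifold (Theorem~\ref{scaling}). The second fact controls those parts.

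We obtain finiteness, not the exact invariance of the Pontryagin classes, and we make no claim for non-flag polytopes. Section~\ref{secclass} states what is left.

\section{Preliminaries}
We refer to~\cite{bu-pa15} for the background. Cohomology has integer coefficients unless stated otherwise.

\subsection{Flag spheres}
Let $K$ be a PL triangulation of $S^{n-1}$ with vertex set~$V$. We regard simplices as subsets of~$V$, and call those with $n$ and $n-1$ vertices \emph{chambers} and \emph{ridges}. A \emph{region} is a nonempty set $\Omega$ of chambers in which any two are joined by a chain of chambers of $\Omega$ with consecutive ones sharing a ridge. We write $V(\Omega)$ for the set of vertices of these chambers, and put $X(\Omega)=V\setminus V(\Omega)$.

We use the following standard facts. Links of simplices are spheres. The chambers containing a simplex $\tau$ form a region, and so do those that contain $\tau$ and avoid a given vertex $a\notin\tau$. A sphere contains no proper nonempty mod~$2$ cycle of its own dimension.

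The complex $K$ is \emph{flag} if every set of pairwise adjacent vertices is a simplex. A simple polytope is flag exactly when its dual complex is. Let $N(a)$ be the set of vertices other than $a$ that are not adjacent to~$a$. A \emph{non-edge} is a pair $e=\{a,c\}$ with $c\in N(a)$, and $F(e)=F(a,c)$ is the set of common neighbours of $a$ and~$c$. In a flag sphere, the two vertices opposite to a ridge form a non-edge.

\subsection{Toric and quasitoric manifolds}
By a \emph{(quasi)toric manifold} we mean a smooth complete toric variety or a quasitoric manifold with its standard smooth structure. Such a manifold $M$ of dimension $2n$ has an underlying sphere $K$ and characteristic vectors $\lambda_a\in\Z^n$, $a\in V$. The vectors of each chamber form a basis of~$\Z^n$. We call $M$ \emph{flag} if $K$ is flag.

\begin{theorem}[{Danilov--Jurkiewicz, Davis--Januszkiewicz; see~\cite{da-ja91,bu-pa15}}]\label{cohom}
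The ring $H^*(M)$ is generated by classes $v_a\in H^2(M)$, $a\in V$, subject to the relations
\begin{itemize}
\item[(a)] $v_\tau:=\prod_{a\in\tau}v_a=0$ whenever $\tau$ is not a simplex;
\item[(b)] $\sum_a\theta(\lambda_a)v_a=0$ for every linear function $\theta$ on $\Z^n$.
\end{itemize}
The total Pontryagin class is $p(M)=\prod_a(1+v_a^2)$.
\end{theorem}

Write $A_k=H^{2k}(M)$, $A=\bigoplus A_k$ and $H=A_1$. Fix an isomorphism $\int\colon A_n\to\Z$, and let $Q$ be the kernel of $\Sym^2H\to A_2$. For every chamber $\sigma$ we have $\int v_\sigma=\pm1$, and the classes $v_j$ with $j\notin\sigma$ form a basis of~$H$. The monomials $v_\tau$ span~$A$, and the ideal $v_aA$ is spanned by those with $a\in\tau$. The products $v_av_c$ over all non-edges form a basis of~$Q$.

\begin{proposition}\label{flagrigid}
If $M$ is flag and $M'$ is a (quasi)toric manifold with $H^*(M')\cong H^*(M)$, then $M'$ is flag, and its sphere has the same number of vertices.
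\end{proposition}
\begin{proof}
The number of vertices is $n+\mathop{\rm rank}H$. The relations (b) form a regular sequence in the face ring. Hence the minimal generators of the kernel of $\Sym H\to A$ correspond to the minimal non-faces, see~\cite[Lemma~3.7]{c-p-s10}. So $K$ is flag exactly when this kernel is generated by~$Q$.
\end{proof}

\subsection{Bends and weights}\label{secbend}
From now on $K$ is flag. We extend scalars to $\C$ without changing the notation, and write $H_\Z$, $Q_\Z$ for the lattices. This subsection applies to any presentation of $A$ as in Theorem~\ref{cohom} in which the vectors $\lambda_a\in\C^n$ of each chamber are independent. It uses the language of piecewise linear functions and Minkowski weights, cf.~\cite{fu-st97}.

For $X\subset V$, let $\langle v_X\rangle$ be the span of the $v_j$ with $j\in X$. For a ridge $\tau$, define $C_\tau\in H^*$ by $C_\tau(x)=\int xv_\tau$. We say that $x$ \emph{bends} at $\tau$ if $C_\tau(x)\ne0$. The \emph{$\sigma$-expansion} of $x$ is its expression $\sum_{j\notin\sigma}x_jv_j$ in the basis given by a chamber~$\sigma$. If $\sigma=\tau\cup c$ and $\tau\cup a$ are the two chambers containing $\tau$, then
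\begin{equation}\label{bend}
 C_\tau(x)=x_a\int v_\tau v_a .
\end{equation}
The functional $C_\tau$ kills $v_j$ for $j\notin\tau\cup\{a,c\}$. So if we regard $q\in Q$ as a quadratic function on $H^*$, then $q(C_\tau)$ is, up to a nonzero factor, the coefficient of $v_av_c$ in~$q$.

\begin{lemma}\label{region}
Let $\Omega$ be a region and $X=X(\Omega)$.
\begin{itemize}
\item[(a)] If $\Omega$ is connected through ridges at which $x$ does not bend, then $x$ has the same expansion at all chambers of $\Omega$. In particular, $x\in\langle v_X\rangle$.
\item[(b)] The space $Q\cap\langle v_X\rangle H\subset\Sym^2H$ equals the span $Q_X$ of the products $v_av_c$ over the non-edges that meet~$X$.
\end{itemize}
\end{lemma}
\begin{proof}
Statement (a) follows from~\eqref{bend}. For (b), take $q\in Q\cap\langle v_X\rangle H$ and lift it to a combination $\tilde q$ of non-edge monomials in $\C[z_a\colon a\in V]$. Then
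\[
 \tilde q-\sum_{i\in X}z_iy_i=\sum_{\alpha=1}^n\theta_\alpha\ell_\alpha ,
\]
where $y_i$, $\ell_\alpha$ are linear forms and the $\theta_\alpha$ are a basis of the linear relations. Restrict to the variables of a chamber $\sigma\in\Omega$. The left side vanishes and the $\theta_\alpha$ remain independent, so $\ell_\alpha=\sum_\beta c^\sigma_{\alpha\beta}\theta_\beta$ on $\sigma$ for a skew-symmetric matrix~$c^\sigma$. If $\sigma$ and $\sigma'$ share a ridge, then $c^\sigma-c^{\sigma'}$ has rank at most one, so it is zero. Thus $c^\sigma=c$ does not depend on $\sigma\in\Omega$. Replacing $\ell_\alpha$ by $\ell_\alpha-\sum c_{\alpha\beta}\theta_\beta$, we may assume that $\ell_\alpha$ involves only the variables $z_i$, $i\in X$. Then $\tilde q$ lies in the ideal generated by these variables.
\end{proof}

For a simplex $\omega$, let $\bl_k$ be the image of $\lambda_k$ modulo the span of the $\lambda_i$, $i\in\omega$. The linear relations give the \emph{balancing condition}
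\begin{equation}\label{balance}
 \sum_{k\in\lk\omega}\Bigl(\int yv_\omega v_k\Bigr)\bl_k=0\qquad\text{for all }y\in A_{n-|\omega|-1}.
\end{equation}
The \emph{support} of $b\in A_2$ is the set of simplices $\rho$ with $n-2$ vertices such that $\int bv_\rho\ne0$. By Poincar\'e duality it is nonempty if $b\ne0$. For a non-edge $e=\{a,c\}$, put
\[
 B_e=B_{ac}=\{b\in A_2\colon bv_j=0\text{ for all }j\notin F(e)\}.
\]
Every simplex in the support of a class in $B_e$ is contained in~$F(e)$.

\section{Cohomological rigidity and families of structures}

\begin{definition}
A family of closed manifolds is \emph{cohomologically rigid up to finite ambiguity} if, for each graded ring, the members of the family with that cohomology ring belong to finitely many diffeomorphism types.
\end{definition}

Fix a flag (quasi)toric manifold $M$ and its cohomology ring~$A$.

\begin{definition}
A \emph{structure of type $K$} on $A$ is a tuple $v=(v_a)\in H_\Z^V$ that is the image of the generators of Theorem~\ref{cohom} under a ring isomorphism $H^*(M')\to H^*(M)$, where $M'$ is a (quasi)toric manifold with sphere~$K$.
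\end{definition}

Take an irreducible component of the Zariski closure in $H^V$ of the set of structures of type~$K$. The structures are dense in it. Hence \emph{a regular function that takes finitely many values on structures is constant}. This applies to $\int v_\sigma$ and to the determinant of $(v_j)_{j\notin\sigma}$, for each chamber~$\sigma$. The equations $v_av_c=0$ for non-edges also hold on the whole component. By a dimension count, each point of the component gives a presentation of $A$ over $\C$ as in Subsection~\ref{secbend}.

Let $\V$ be a smooth dense open subset of the component on which the dimensions of the spaces $B_e$, and the ranks of all subfamilies of the vectors $\lambda_a$, are constant. We call $\V$ a \emph{family}. The letter $\eta=(\eta_a)\in H^V$ always denotes a tangent vector to $\V$ at a point~$v$, so $\eta_a$ is the derivative of~$v_a$.

\begin{lemma}\label{constant}
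\emph{(a)} A subspace of constant dimension that is spanned by regular vector functions on $\V$, and always contains their derivatives, is constant.

\emph{(b)} Let $y$ be a regular function on $\V$ with values in the complexification of a lattice. Suppose that $y(v)$ is a primitive lattice vector for every structure $v$, and that every derivative of $y$ is proportional to~$y$. Then $y$ is constant.
\end{lemma}
\begin{proof}
In (a), the map to the Grassmannian has zero differential. In (b), the line spanned by $y$ is constant by~(a), and it contains only two primitive vectors.
\end{proof}

Differentiating the relation $v_av_c=0$ gives $\eta_av_c=-\eta_cv_a$. This class is killed by $v_j$ for all $j\in N(a)\cup N(c)$, so
\begin{equation}\label{inB}
 \eta_av_c\in B_{ac}\qquad\text{for every non-edge }\{a,c\}.
\end{equation}
We split $\eta_a$ into the contributions of individual non-edges.

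\begin{lemma}\label{split}
For each $c\in N(a)$ there is a class $\eta_a^c\in H$ such that $\eta_a^cv_c=\eta_av_c$ and $\eta_a^cv_j=0$ for $j\in N(a)\setminus c$. We may take $\eta_a^c=0$ if $B_{ac}=0$. The difference $\eta_a-\sum_c\eta_a^c$ is a multiple of~$v_a$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of the face ring $\C[K]$ generated by the variables $z_j$, $j\in N(a)$. The quotient $\C[K]/I$ is the face ring of the star of $a$, which is Cohen--Macaulay of dimension~$n$. Hence $I/(\theta_1,\ldots,\theta_n)I$ embeds in $A$ as an ideal. Put $b=\eta_av_c$. Send each monomial $z_c\mu\in I$ to $b\,\mu(v)$, and send the monomials of $I$ not divisible by $z_c$ to zero. This map is $\C[K]$-linear by~\eqref{inB}. Since $A$ is self-injective, it is the multiplication by a class $\eta_a^c\in H$.

The difference $\eta_a-\sum\eta_a^c$ is killed by all $v_j$ with $j\in N(a)$. A ridge between two chambers that avoid $a$ contains such a vertex~$j$. Now apply Lemma~\ref{region}\,(a).
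\end{proof}

\begin{definition}
A region $\Omega$ is \emph{stable} if $\eta_j\in\langle v_{X(\Omega)}\rangle$ for all $j\in X(\Omega)$ and all tangent vectors $\eta$ to~$\V$. For a chamber $\sigma$ and a vertex $a\notin\sigma$, the \emph{scaling} $s_a(\sigma)$ is the coefficient of $v_a$ in the $\sigma$-expansion of~$\eta_a$.
\end{definition}

If $\Omega$ is stable, then $\langle v_{X(\Omega)}\rangle$ and $Q_{X(\Omega)}$ are constant on $\V$, by Lemmata~\ref{constant}\,(a) and~\ref{region}\,(b).

\section{Flag spheres: pockets, axes and sectors}
In this section $n\ge3$ and $\V$ is a fixed family. The key statements are Theorem~\ref{scaling} and Lemma~\ref{local}. Two of the proofs are given in the Appendices.

\subsection{Pockets}
A \emph{pocket} of a non-edge $e=\{a,c\}$ is a connected component $S$ of the graph induced on $V\setminus(e\cup F(e))$. Let $\overline S$ consist of $S$ and all its neighbours. The chambers that meet $S$ form a region $\Omega_S$ with $V(\Omega_S)=\overline S$.

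\begin{lemma}\label{pocket}
Let $S$ be a pocket of $e=\{a,c\}$. Then
\begin{itemize}
\item[(a)] $a,c\in\overline S$;
\item[(b)] $\eta_a^c\in\C v_a+\langle v_{X(\Omega_S)}\rangle$;
\item[(c)] if $B_{dj}=0$ for all $d\in S$ and $j\notin\overline S$, then $\Omega_S$ is stable.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that $c\notin\overline S$. Join a chamber of $\Omega_S$ to a chamber containing $c$ by a chain of chambers that avoid~$a$. The chain leaves $\Omega_S$ through a ridge $\tau\subset\overline S\setminus(S\cup e)\subset F(e)$. The two chambers on $\tau$ are then $\tau\cup a$ and $\tau\cup c$, and neither meets~$S$. This is a contradiction. The same argument applies to~$a$.

(b) The chambers of $\Omega_S$ that avoid $a$ cover $\overline S\setminus a$, and they are connected through ridges that meet~$S$. Such a ridge contains a vertex $d\in S$ and a vertex $j\in N(a)$. If $j\ne c$, then $\eta_a^cv_j=0$. If $j=c$, then $\eta_a^cv_cv_d=0$ by~\eqref{inB}. So $\eta_a^c$ does not bend at the ridge, and Lemma~\ref{region}\,(a) applies.

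(c) By~\eqref{inB} we have $\eta_jv_d=0$ for $d\in S$ and $j\notin\overline S$. Apply Lemma~\ref{region}\,(a) again.
\end{proof}

\subsection{Axes and sectors}
A \emph{closed cycle} is a nonempty set $L$ of simplices with $n-2$ vertices such that
\begin{itemize}
\item[--] each set of $n-3$ vertices of a member of $L$ lies in exactly two members, and $L$ is connected through these sets;
\item[--] the span of the vectors $\lambda_i$, $i\in\rho$, is the same for all $\rho\in L$.
\end{itemize}
For $n=3$ this is a pair of vertices with parallel characteristic vectors. Let $V(L)$ be the vertex set of~$L$, and let $C(L)$ be the set of vertices adjacent to all of~$V(L)$. For $c\in C(L)$, the ridges $c\cup\rho$ with $\rho\in L$ form the \emph{cone} $c*L$.

\begin{lemma}\label{sectors}
Let $L$ be a closed cycle with $|C(L)|\ge4$.
\begin{itemize}
\item[(a)] The set $C(L)$ has a cyclic order, and the cones $c*L$ cut $K$ into regions, one for each pair of consecutive vertices, bounded by the two corresponding cones. We call these regions \emph{sectors}, and call the two vertices the \emph{sides} of the sector.
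\item[(b)] Every simplex on the vertex set $V(L)$ lies in a member of~$L$.
\item[(c)] If $c,c'\in C(L)$ are adjacent, then $L$ is the set of chambers of $\lk\{c,c'\}$, and the simplices $\{c,c'\}\cup\rho$, $\rho\in L$, form a sector.
\item[(d)] Let $\Omega$ be a sector whose sides are not adjacent. Call a vertex of $\Omega$ \emph{interior} if it is not in $V(L)\cup C(L)$. Then every chamber of $\Omega$, and every ridge between two such chambers, contains an interior vertex. The interior vertices induce a connected graph, and so does $X(\Omega)$.
\item[(e)] No vertex of $X(\Omega)$ is adjacent to both sides of a sector~$\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\rho\in L$. The vertices of $C(L)$ cut the polygon $\lk\rho$ into arcs. The union of two cones is a mod~$2$ cycle, so it separates the sphere. Hence different arcs lie in different components of the complement of the cones. The boundary of a component is a mod~$2$ cycle, so it is a union of entire cones, and therefore the component contains an arc. This proves~(a). It follows that all chambers at a vertex outside $V(L)\cup C(L)$ lie in one sector, and that the chambers at $c\in C(L)$ lie in the two sectors with side~$c$. This gives~(e).

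The link of a simplex on $V(L)$ contains $C(L)$, so the chambers containing this simplex meet several sectors. Hence the simplex lies in a ridge of a cone, which proves~(b). In (c), $L$ is a cycle of top dimension in the sphere $\lk\{c,c'\}$. In (d), it follows from (b) that the only simplices with at least $n-1$ vertices in the union of $V(L)$ and the two sides are the ridges of the two cones. Both $\Omega$ and its complement are connected through the other ridges, and the assertions follow.
\end{proof}

A sector with adjacent sides has no interior vertices.

\begin{definition}
An \emph{axis} is a closed cycle $L$ such that $|C(L)|\ge4$ and the graph induced on $C(L)$ is not a $4$-cycle. A sector of an axis $L$ is \emph{remote from} $a$ if $a\in C(L)$ and $a$ is not one of its sides.
\end{definition}

The axes are the same at all points of~$\V$. Geometrically, the part of the manifold around an axis fibres over a $4$-manifold with boundary. We shall not use this interpretation.

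\begin{lemma}\label{stablesector}
Let $\Omega$ be a sector of an axis $L$, and let $j\in X(\Omega)$. Then $B_{dj}=0$ for every interior vertex $d$ of~$\Omega$, and $\eta_j$ does not bend at any ridge between two chambers of~$\Omega$. In particular, $\Omega$ is stable.
\end{lemma}
\begin{proof}
Let $c_1,c_2$ be the sides of~$\Omega$. We first show:

\smallskip
$(*)$ \emph{If $F(d,j)\subset V(L)\cup c_1$, then every nonzero $b\in B_{dj}$ has support~$L$.}
\smallskip

\noindent Let $\omega\subset V(L)$ consist of $n-3$ vertices of a simplex in the support. By Lemma~\ref{sectors}\,(b), the balancing condition at $\omega$ is a nontrivial relation between $\bl_k$, $\bl_{k'}$ and $\bl_{c_1}$, where $\omega\cup k$ and $\omega\cup k'$ are members of~$L$. The first two vectors are parallel, and the third is independent of them. So the relation involves exactly $k$ and~$k'$. As $L$ is connected, $(*)$ follows.

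If $d$ is interior, then $(*)$ applies by Lemma~\ref{sectors}\,(e), after interchanging the sides if necessary. A nonzero class in $B_{dj}$ would then force $d\in C(L)$. So $B_{dj}=0$. If the sides are not adjacent, this completes the proof, by Lemma~\ref{sectors}\,(d) and~\eqref{inB}.

Suppose that the sides are adjacent. A ridge between chambers of $\Omega$ has the form $\{c_1,c_2\}\cup\omega$, and we may assume that $j\in N(c_2)$. If $\eta_j$ bends at this ridge, then $c_1\cup\omega$ is in the support of $\eta_jv_{c_2}\in B_{jc_2}$. In particular, $j$ is adjacent to~$c_1$. Let $c_0,c_1,c_2,c_3$ be consecutive in~$C(L)$. Then $j$ belongs to the sector with sides $c_0,c_1$. A common neighbour $x\notin V(L)\cup c_1$ of $j$ and $c_2$ would belong to the sector with sides $c_2,c_3$. These two sectors meet only in $V(L)$. So we would have $j=c_0$ and $x=c_3$, and $C(L)$ would be a $4$-cycle. Hence $(*)$ applies with $d=c_2$, and $c_1\cup\omega$ is not in the support.
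\end{proof}

The next lemma shows that a pocket can be unstable only because of an axis.

\begin{lemma}\label{crossing}
Let $e=\{a,c\}$ be a non-edge with $B_e\ne0$, and let $S$ be a pocket of $e$ such that $\Omega_S$ is not stable. Then $a$ and $c$ are non-consecutive vertices of $C(L)$ for some axis~$L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{pocket}\,(c), there are $d\in S$, $j\notin\overline S$ and a nonzero $b\in B_{dj}$. We have $F(d,j)\subset\overline S\setminus S\subset e\cup F(e)$. Since $d\notin F(e)$, we may assume that $d$ is not adjacent to~$c$. Then $F(d,j)\subset F(e)\cup a$.

Let $\omega$ consist of $n-3$ vertices of a simplex in the support of $b$, with $a\notin\omega$. The $2$-sphere $\lk\omega$ contains $a,c,d,j$. By planarity, the vertices $a,c,d$ have at most two common neighbours in it. So the balancing condition for $b$ at $\omega$ involves at most two vertices $k,k'$ other than~$a$. It involves both of them, since $\bl_a$ is independent of each of $\bl_k$ and $\bl_{k'}$. Moreover, it involves $a$ exactly when $\bl_k$ and $\bl_{k'}$ are not parallel. Thus the simplices of the support that avoid $a$ form a nonempty set in which every such $\omega$ lies in exactly two members. Let $L$ be a component of this set, connected through the simplices~$\omega$. Then $a,c,d,j$ are adjacent to all of~$V(L)$.

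Suppose that $a$ occurs in the relation at some $\omega_0$ of~$L$. Then $a$ is adjacent to $d$ and $j$, so $L$ fills both $\lk\{a,d\}$ and $\lk\{a,j\}$. Hence $\lk a$ is the suspension of $L$ with poles $d$ and $j$, and $F(e)\subset V(L)\cup j$. Take a nonzero $b'\in B_e$. The argument of the previous paragraph, with $j$ in place of $a$, shows that the support of $b'$ contains all of~$L$. The vectors $\bl_k$ and $\bl_{k'}$ at $\omega_0$ are not parallel, so the balancing condition for $b'$ at $\omega_0$ involves~$j$. Now $\bl_a$, $\bl_j$ and $\bl_k$ all lie in the plane spanned by $\bl_k$ and $\bl_{k'}$. This is impossible, because $\omega_0\cup\{a,j,k\}$ is a chamber.

So $\bl_k$ and $\bl_{k'}$ are parallel at every $\omega$ of $L$, and $L$ is a closed cycle with $a,c,d,j\in C(L)$. It is an axis, since $c$ is adjacent neither to $a$ nor to~$d$. Suppose that $a$ and $c$ are the sides of a sector~$\Omega$. By Lemma~\ref{sectors}\,(d) and~(e), the set $X(\Omega)$ then lies in a single pocket of~$e$. But $X(\Omega)$ contains both $d\in S$ and $j\notin S$, a contradiction.
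\end{proof}

\begin{lemma}\label{cover}
Let $\{a,c\}$ be a non-edge with $B_{ac}\ne0$. Let $\sigma$ be a chamber that avoids $a$, is not contained in $F(a,c)\cup c$, and lies in no sector remote from~$a$. Then there is a stable region $\Omega$ with $\sigma\in\Omega$ and $a\in V(\Omega)$ such that $\eta_a^c\in\C v_a+\langle v_{X(\Omega)}\rangle$ for all~$\eta$.
\end{lemma}
\begin{proof}
The chamber $\sigma$ meets a unique pocket $S$ of $\{a,c\}$. If $\Omega_S$ is stable, we are done by Lemma~\ref{pocket}. Otherwise, take the axis given by Lemma~\ref{crossing}, and let $\Omega$ be its sector containing~$\sigma$. It is stable by Lemma~\ref{stablesector}. The vertex $a$ is one of its sides, so $c\notin V(\Omega)$. The sides of $\Omega$ are not adjacent, because $a\notin\sigma$. The interior vertices of $\Omega$ induce a connected graph, none of them is adjacent to $c$, and one of them lies in~$\sigma$. So they all lie in $S$, and $V(\Omega)\subset\overline S$. Now apply Lemma~\ref{pocket}\,(b).
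\end{proof}

\subsection{Vanishing of the scalings}
A non-edge $e$ has no pockets exactly when $K$ is a suspension with poles~$e$. In the polytopal case this means that the polytope is a prism. This case needs a separate argument, which is given in Appendix~\ref{appcube}.

\begin{lemma}\label{cube}
Let $e=\{a,c\}$ be a non-edge without pockets, and let $\tau\subset F(e)$ be a ridge. Let $C\in H^*$ be the functional $C_\tau$ of a fixed structure $v^0\in\V$. Then the function $C(v_a)C(v_c)$ is constant on~$\V$.
\end{lemma}

\begin{theorem}\label{scaling}
Let $\eta$ be a tangent vector to $\V$ at a structure~$v^0$. If $s_a(\sigma)\ne0$, then $\sigma$ lies in a sector remote from~$a$.
\end{theorem}
\begin{proof}
Assume that $\sigma$ lies in no sector remote from~$a$.

\emph{Case 1: there is no $c\in N(a)$ with $B_{ac}\ne0$ and $\sigma\subset F(a,c)\cup c$.} Apply Lemma~\ref{cover} to every $c$ with $B_{ac}\ne0$, and let $X$ be the union of the resulting sets $X(\Omega)$. It is disjoint from $\sigma\cup a$, and $\langle v_X\rangle$ is constant. By Lemma~\ref{split}, every derivative of $v_a$ lies in $\C v_a+\langle v_X\rangle$. For each structure, the image of $v_a$ in the fixed lattice $H_\Z/(H_\Z\cap\langle v_X\rangle)$ is primitive. So this image is constant by Lemma~\ref{constant}\,(b), and $s_a(\sigma)=0$.

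\emph{Case 2: $\sigma=\tau\cup c$, where $e=\{a,c\}$ is a non-edge with $B_e\ne0$ and $\tau\subset F(e)$.} Let $C$ be the functional $C_\tau$ of~$v^0$. It suffices to show that $C(v_a)C(v_c)$ is constant on~$\V$. Indeed, the product equals $\pm1$ at $v^0$, and both factors are integers on structures. So $C(v_a)$ is then constant, which gives $C(\eta_a)=0$, and $s_a(\sigma)=0$ by~\eqref{bend}.

By Lemma~\ref{cube}, we may assume that $e$ has a pocket~$S$. The region $\Omega_S$ is stable. Otherwise $a$ and $c$ would be non-consecutive for some axis, and the chamber $\sigma\ni c$ would lie in a sector remote from~$a$.

We claim that $\sigma'=\tau\cup a$ lies in no sector remote from~$c$. Suppose that $\Omega$ is such a sector, with axis~$L$. The vertex $a$ is not in $V(L)$, since it is not adjacent to~$c$. It is not interior, by Lemma~\ref{stablesector}, since $B_e\ne0$. So it is a side of~$\Omega$. The ridge $\tau$ consists of neighbours of $c$, so it has no interior vertices, and therefore it contains the other side~$i$. Then $\sigma$ lies in the sector with adjacent sides $i$ and $c$, which is remote from~$a$. This contradiction proves the claim.

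Now apply Lemma~\ref{cover} to $\sigma$ and each non-edge $\{a,c'\}\ne e$ with $B_{ac'}\ne0$. Apply it also, with $c$ in the role of $a$, to $\sigma'$ and each non-edge $\{c,a'\}\ne e$ with $B_{ca'}\ne0$. Together with $\Omega_S$, we obtain stable regions that all have $a$ and $c$ among their vertices. Let $Q_0$ be the sum of the spaces $Q_{X(\Omega)}$ over these regions. It is constant, and at each point it is spanned by products over non-edges other than~$e$.

By Lemma~\ref{split}, the derivative of $v_av_c\in\Sym^2H$ is the sum of a multiple of $v_av_c$ and the terms
\[
 \eta_a^cv_c+\eta_c^av_a,\qquad \eta_a^{c'}v_c,\qquad \eta_c^{a'}v_a .
\]
Each term vanishes in $A$, so it lies in~$Q$. Each term also lies in $\C v_av_c+\langle v_{X(\Omega)}\rangle H$ for the corresponding region. By Lemma~\ref{region}\,(b), the derivative lies in $\C v_av_c+Q_0$. For each structure, the image of $v_av_c$ in $Q_\Z/(Q_\Z\cap Q_0)$ is primitive, so this image is constant by Lemma~\ref{constant}\,(b). Since $Q_0$ vanishes at $C$, the function $C(v_a)C(v_c)$ is constant.
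\end{proof}

\subsection{Partners}
Two adjacent vertices are \emph{partners} if they both belong to $C(L)$ for some axis~$L$.

\begin{lemma}\label{partners}
Let $i$ be a partner of~$a$. Then
\begin{itemize}
\item[(a)] $v_a^2v_i=0$;
\item[(b)] $\eta_av_i=s_{ai}\,v_av_i$ for a scalar $s_{ai}$, which equals $s_a(\sigma)$ for every chamber $\sigma$ in a sector that has side $i$ and is remote from~$a$;
\item[(c)] $s_{ai}+s_{ia}=0$;
\item[(d)] if $i$ is adjacent to another partner of $a$, then $s_{ai}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $L$ be an axis with $a,i\in C(L)$. By Lemma~\ref{sectors}\,(c), it is the link of $\{a,i\}$. Take a linear function that vanishes on $\lambda_i$ and on the vectors of $V(L)$, but not on~$\lambda_a$. Multiplying the corresponding linear relation by $v_av_i$ gives~(a).

Let $\Omega$ be the sector of $L$ with side $i$ that is remote from~$a$. By Lemma~\ref{stablesector}, the class $\eta_a$ has the same expansion at all chambers of $\Omega$, and this expansion involves only vertices of~$X(\Omega)$. The only such vertex adjacent to $i$ is~$a$. This gives~(b).

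For a simplex $\tau$ and a structure $v$, the class $v_\tau$ is primitive. The derivative of $v_av_i$ is $(s_{ai}+s_{ia})v_av_i$, so (c) follows from Lemma~\ref{constant}\,(b). In (d), let $i'$ be the other partner. Computing $\eta_av_iv_{i'}$ in two ways gives $s_{ai}=s_{ai'}$. The derivative of $v_av_iv_{i'}$ is therefore
\[
 (s_{ai}+s_{ia}+s_{i'a})\,v_av_iv_{i'}=-s_{ai}\,v_av_iv_{i'},
\]
and Lemma~\ref{constant}\,(b) applies again.
\end{proof}

The following lemma is a computation in a $2$-sphere, based on Theorem~\ref{scaling}. Its proof is in Appendix~\ref{applocal}.

\begin{lemma}\label{local}
Let $\eta$ be a tangent vector to $\V$ at a structure. Let $\omega\in\lk a$ be a simplex with $n-3$ vertices that contains no partner of~$a$. Then
\[
 \int\eta_av_a^2v_\omega=0\qquad\text{and}\qquad\sum_{k\in\lk(\omega\cup a)}\int\eta_av_k^2v_\omega=0,
\]
where the sum is over the vertices of the link.
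\end{lemma}

\section{Main results}

\begin{theorem}\label{mainpont}
Let $M$ be a quasitoric manifold over a flag polytope, or a toric manifold with a flag fan. Then the classes $\varphi(p(M'))$, where $M'$ is a (quasi)toric manifold and $\varphi\colon H^*(M')\to H^*(M)$ is a graded ring isomorphism, form a finite subset of $H^*(M)$.
\end{theorem}
\begin{proof}
For $n\le2$ this follows from the signature theorem, so let $n\ge3$. By Proposition~\ref{flagrigid}, only finitely many spheres $K$ occur, and they are all flag. For each of them, the Zariski closure of the set of structures has finitely many irreducible components. So it suffices to show that $\prod(1+v_a^2)$ is constant on each family~$\V$. Equivalently, we must show that all power sums $\sum_av_a^{2r}$ are constant. Since the structures are dense, it is enough to prove that
\begin{equation}\label{goal}
 \sum_{a\in V}\eta_av_a^{2r-1}=0\qquad(r\ge1)
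\end{equation}
for every tangent vector $\eta$ at a structure.

We first show that
\begin{equation}\label{cubes}
 \eta_av_a^2=0\qquad\text{for all }a\in V.
\end{equation}
By Poincar\'e duality, it is enough to pair this class with $v_\omega$ for simplices $\omega\in\lk a$ with $n-3$ vertices. If $\omega$ contains a partner of $a$, the result is zero by Lemma~\ref{partners}\,(a) and~(b). Otherwise it is zero by Lemma~\ref{local}. This proves~\eqref{cubes}, and hence~\eqref{goal} for $r\ge2$.

It remains to treat $r=1$. For a simplex $\rho$ with $n-2$ vertices, put
\[
 T_\rho=\sum_{k\in\lk\rho}\int v_k^2v_\rho .
\]
For a structure, $T_\rho$ is the Pontryagin number of the invariant $4$-manifold corresponding to $\rho$, up to sign. So it is three times a signature, and $|T_\rho|\le3|V|$. Hence $T_\rho$ is constant on~$\V$. Differentiating, we obtain
\begin{equation}\label{signature}
 2\sum_{k\in\lk\rho}\int\eta_kv_kv_\rho+\sum_{a\in\rho}\ \sum_{k\in\lk\rho}\int\eta_av_k^2v_{\rho\setminus a}=0 .
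\end{equation}
Consider the inner sum corresponding to $a\in\rho$. It vanishes by Lemma~\ref{local} if $a$ has no partner in~$\rho$. If $a$ has a partner $i\in\rho$, it equals $s_{ai}T_\rho$. When $s_{ai}\ne0$, Lemma~\ref{partners}\,(c) and~(d) show that $i$ is the only partner of $a$ in $\rho$, that $a$ is the only partner of $i$ in $\rho$, and that the sums for $a$ and $i$ cancel. So the double sum in~\eqref{signature} is zero, and so is the first sum. Together with~\eqref{cubes}, this gives
\[
 \int\Bigl(\sum_{a\in V}\eta_av_a\Bigr)v_\rho
 =\sum_{k\in\lk\rho}\int\eta_kv_kv_\rho+\sum_{a\in\rho}\int\eta_av_a^2v_{\rho\setminus a}=0 .
\]
The classes $v_\rho$ span $A_{n-2}$, so~\eqref{goal} holds for $r=1$.
\end{proof}

To pass to diffeomorphism types, we use the following result.

\begin{theorem}[{Sullivan~\cite[Theorem~13.1]{sull77}, Kreck--Triantafillou~\cite[Theorem~2.2]{kr-tr91}}]\label{sullivan}
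There are only finitely many diffeomorphism types of closed, simply connected, formal smooth manifolds of dimension at least~$5$ with a given integral cohomology ring and given rational Pontryagin classes.
\end{theorem}

\begin{theorem}\label{maindiff}
Let $M$ be a quasitoric manifold over a flag polytope, or a toric manifold with a flag fan, of any dimension. Then the (quasi)toric manifolds $M'$ with $H^*(M')\cong H^*(M)$ belong to finitely many diffeomorphism types. In other words, flag (quasi)toric manifolds are cohomologically rigid up to finite ambiguity.
\end{theorem}
\begin{proof}
All (quasi)toric manifolds are simply connected and formal, see~\cite{pa-ra08} and~\cite[\S8.1]{bu-pa15}. For $n\ge3$, the statement follows from Theorems~\ref{mainpont} and~\ref{sullivan}. For $n=2$, each $M'$ is diffeomorphic to a connected sum of copies of $\C P^2$, $\overline{\C P}{}^2$ and $S^2\times S^2$ by~\cite{or-ra70}. For $n=1$ it is~$S^2$.
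\end{proof}

The number of diffeomorphism types in Theorem~\ref{maindiff} can be greater than one for every $n\ge4$, by the examples over the $n$-cube in~\cite{fgil}.

\section{Automorphisms and related problems}\label{secclass}
A family of manifolds is called \emph{strongly} rigid if every isomorphism of cohomology rings is induced by a diffeomorphism. Theorem~\ref{mainpont} gives a virtual version of this property. The automorphism group of the ring can be infinite, for example for products of toric surfaces.

\begin{theorem}\label{mainaut}
Let $M$ be a flag (quasi)toric manifold of dimension $2n\ge6$. Then the automorphisms induced by diffeomorphisms of $M$ form a subgroup of finite index in the group $\mathop{\rm Aut}H^*(M)$ of graded ring automorphisms.
\end{theorem}
\begin{proof}
Let $\mathcal E$ be the group of homotopy classes of self-equivalences of~$M$. By~\cite[Theorem~10.3]{sull77}, it maps with finite kernel onto an arithmetic subgroup of the algebraic group of homotopy automorphisms of the minimal model. As $M$ is formal, this algebraic group maps onto $\mathop{\rm Aut}H^*(M;\Q)$, see~\cite[Theorem~12.7]{sull77}. Surjective morphisms of algebraic groups over $\Q$ send arithmetic subgroups to arithmetic subgroups~\cite{bore66}. So the image of $\mathcal E$ has finite index in $\mathop{\rm Aut}H^*(M)$.

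By Theorem~\ref{mainpont}, the stabiliser $\mathcal E_0$ of $p(M)$ has finite index in~$\mathcal E$. The normal invariants of elements of $\mathcal E_0$ lie in the kernel of the map $[M,G/O]\to[M,BO]\otimes\Q$, which is finite. The surgery group $L_{2n+1}(\Z)$ vanishes, so the smooth structure set of $M$ embeds in $[M,G/O]$, see~\cite{brow72}. Hence the orbit of the identity under $\mathcal E_0$ in the structure set is finite. The stabiliser of the identity consists of the classes of diffeomorphisms, and it has finite index in~$\mathcal E$.
\end{proof}

Our argument compares structures that lie in the same irreducible component. It does not compare different components, and it gives no explicit bound on their number. So it does not answer the following question, which is the flag case of~\cite[Problem~6]{ma-su08} for Pontryagin classes.

\begin{problem}
Does every cohomology ring isomorphism between flag (quasi)toric manifolds preserve the total Pontryagin class?
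\end{problem}

\appendix

\section{Proof of Lemma~\ref{cube}}\label{appcube}
We reduce the statement to the case of a cube, where the cohomology ring is a complete intersection of quadrics. Automorphisms of such rings over $\C$ are studied in~\cite{fe-is19} by means of geometric invariant theory. We need an integral statement, which we prove directly.

A \emph{regular system} is a lattice $U_\Z$ of rank $s$ together with a sublattice $R_\Z\subset\Sym^2U_\Z$ of rank $s$, such that
\begin{itemize}
\item[--] the quadrics in $R_\Z$ have no nonzero common zero over any field;
\item[--] $R_\Z\otimes\Q$ is spanned by products of rational linear forms.
\end{itemize}
Let $U$ and $R$ be the complexifications. For a subspace $W\subset U$, put $R_W=R\cap\Sym^2W$. Independent elements of $R$ form a regular sequence, so $\dim R_W\le\dim W$. We call $W$ \emph{closed} if equality holds. In that case $R_W$ has no nonzero common zero in~$W^*$. The image of $R$ in $\Sym^2(U/W)$ has no nonzero common zero either, so counting dimensions gives
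\begin{equation}\label{kernel}
 R\cap WU=R_W\qquad\text{for closed }W.
\end{equation}
The inequality $\dim R_{W+W'}\le\dim(W+W')$ shows that sums and intersections of closed subspaces are closed. We also use the following observation.

\smallskip
$(**)$ \emph{Let $R'\subset\Sym^2W$ have no nonzero common zero, and let $\gamma\colon W\to W'$ be linear. If the derivation $\Sym^2W\to W\otimes W'$ induced by $\gamma$ kills $R'$, then $\gamma=0$.}
\smallskip

\noindent Indeed, each $\xi$ in the image of $\gamma^*$ satisfies $\partial_\xi q=0$, and hence $q(\xi)=0$, for all $q\in R'$.

\begin{lemma}\label{regular}
A regular system has finitely many closed subspaces and finitely many automorphisms.
\end{lemma}
\begin{proof}
The closed subspaces of a given dimension form a subvariety of the Grassmannian. Let $\gamma\colon W\to U/W$ be a tangent vector to this subvariety at a smooth point. The derivative of a moving element $q\in R_W$ lies in $R\cap WU=R_W$. So its image in $W\otimes U/W$ is zero, and this image is obtained by applying $\gamma$ to~$q$. By $(**)$ we have $\gamma=0$. Thus there are finitely many closed subspaces.

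Let $G$ be the identity component of the Zariski closure of the automorphism group. We prove that $G$ is trivial by induction on~$s$. The group $G$ preserves every closed subspace. Let $W$ be a minimal nonzero one.

\emph{The group $G$ acts on $W$ by scalars.} Otherwise the closure of its image in $\mathbb P(\mathop{\rm End}W)$ contains a singular endomorphism $\pi\ne0$. Then $(\Sym^2\pi)R_W$ is contained in $R$ and has no nonzero common zero in $(\pi W)^*$. So $\pi W$ is closed, which contradicts minimality.

\emph{The subspace $W$ is defined over $\Q(\sqrt{-1})$.} Let $W'$ be the sum of the Galois conjugates of~$W$. It is rational and closed. By minimality it is a direct sum of some of the conjugates~$W_t$, and $R_{W'}=\bigoplus R_{W_t}$ by dimension.

We claim that $R_{W'}$ contains a nonzero product of rational linear forms. Choose a basis of $R$ consisting of rational products $x_iy_i$, such that those with $i\in J$ map to a basis of the image of $R$ in $\Sym^2(U/W')$. The forms $x_j$, $j\in J$, then span a complement to~$W'$. For $i\notin J$, some rational combination $q=x_iy_i-\sum_Jt_jx_jy_j$ lies in $R_{W'}$. The projection onto $W'$ along the complement fixes $q$, and so writes $q$ as a product. This proves the claim.

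Since $q$ has rank at most two, there are two cases. If $q$ lies in a single $R_{W_t}$, then $W_t$ contains a rational vector, so it is rational by minimality. Otherwise $q=u^2+u'^2$, with $u^2$ and $u'^2$ in different summands. By minimality, $\C u$ and $\C u'$ are then conjugates of $W$, and they span a rational closed plane~$W''$. The integral quadrics in $R_{W''}$ remain a regular sequence modulo every prime. So the multiplication in the quotient of $\Sym W''_\Z$ by these quadrics is a unimodular binary form, for which $u$ is isotropic. The isotropic lines of such a form are defined over $\Q$ or $\Q(\sqrt{-1})$.

An integral automorphism that acts on $W$ by a scalar therefore acts by a unit of $\Z[\sqrt{-1}]$. There are only four such units, so $G$ acts trivially on~$W$. The same applies to the conjugates of $W$, so $G$ acts trivially on~$W'$. The image of $R_\Z$ defines a regular system on $U/W'$, so by induction $G$ acts trivially on~$U/W'$ as well. An element $D$ of the Lie algebra of $G$ is thus a linear map $U/W'\to W'$. For $q\in R$ we have $Dq\in R\cap W'U\subset\Sym^2W'$ by~\eqref{kernel}. Applying $(**)$ to the image of $R$ in $\Sym^2(U/W')$, we get $D=0$.
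\end{proof}

\begin{proof}[Proof of Lemma~\ref{cube}]
Let $e_1,\ldots,e_s$ be the non-edges without pockets. Then $K$ is the join of these pairs of vertices and a flag sphere $K_1$, possibly empty. Let $V_1$ be the vertex set of $K_1$, and let $Q_1\subset Q$ be spanned by the products over the non-edges in~$V_1$.

\emph{Step 1: $Q_1$ is constant.} Let $\{i,j\}\subset V_1$ be a non-edge. If $N(i)=\{j\}$, then $\lk j\subset\lk i$, the two links are equal, and $\{i,j\}$ has no pockets. So $N(i)$ contains a vertex other than $j$, and hence some chamber $\rho_1$ of $K_1$ avoids both $i$ and~$j$. For each $t$, take a ridge $\tau'\subset F(e_t)$ that contains~$\rho_1$. The functional $C_{\tau'}$ kills $v_i$ and~$v_j$. So the derivative $\eta_iv_j+v_i\eta_j\in Q$ vanishes at $C_{\tau'}$, and its coefficient at $e_t$ is zero. Thus the derivative lies in $Q_1$, and Lemma~\ref{constant}\,(a) applies.

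\emph{Step 2: reduction to a cube.} The zero set of $Q_1$ in $H^*$ is the union of the annihilators of the spaces $\langle v_{V_1\setminus\rho}\rangle$, where $\rho$ runs over the chambers of~$K_1$. These annihilators all have dimension $s$, so they are the irreducible components of a fixed variety. Hence each $\langle v_{V_1\setminus\rho}\rangle$ is constant on~$\V$.

Take $\rho=\tau\cap V_1$, and put $U=H/\langle v_{V_1\setminus\rho}\rangle$. Let $x_i,y_i\in U$ be the images of the two classes $v_j$, $j\in e_i$. For a structure, any choice of one of $x_i,y_i$ for each $i$ is a basis of the lattice~$U_\Z$. The products $q_i=x_iy_i$ form a basis of the image $R_\Z$ of $Q_\Z$, so $(U_\Z,R_\Z)$ is a fixed regular system. The functional $C$ belongs to $U^*$, and $q_j(v^0)$ vanishes at $C$ unless $e_j=e$. It therefore suffices to show that
\begin{equation}\label{triangular}
 q_i(v)-q_i(v^0)\ \text{ lies in the span of the }q_j(v^0)\text{ with }j\ne i.
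\end{equation}

\emph{Step 3: bounded entries.} Write $y_i=\sum_jc_{ij}x_j$. For a structure, all principal minors of the integer matrix $(c_{ij})$ are $\pm1$. Draw an arc $i\to j$, for $i\ne j$, if $c_{ij}$ is not identically zero on~$\V$. Consider the cycles that consist of a shortest directed path and one arc from its end to its start. The principal minor on the vertices of such a cycle is $\pm$ the product of the entries along the cycle, plus a polynomial in the diagonal entries and the products along shorter cycles of the same kind. By induction on the length, all these products are bounded on structures. The structures at which all arcs have nonzero entries are dense, and for them each factor is bounded. Hence $c_{ij}$ is constant on $\V$ whenever $i$ and $j$ lie in the same strongly connected component.

\emph{Step 4.} Let $I$ be a strongly connected component, and let $I_0$ be the set of indices outside $I$ that can be reached from~$I$. Let $W_0$ and $W_1$ be the spans of the $x_j$ with $j\in I_0$ and $j\in I\cup I_0$, respectively. They are closed, so they are constant by Lemma~\ref{regular}. The image of $R_{W_1}$ defines a fixed regular system on $W_1/W_0$. By Step~3, the bases $(x_i)_{i\in I}$ of this quotient that come from two structures differ by an automorphism of the system. By Lemma~\ref{regular} there are finitely many such bases, so $x_i$ and $y_i$ are constant modulo $W_0$ for $i\in I$. By~\eqref{kernel}, we have $q_i(v)-q_i(v^0)\in R_{W_0}$. This space is spanned by the $q_j(v^0)$ with $j\in I_0$, which proves~\eqref{triangular}.
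\end{proof}

\section{Proof of Lemma~\ref{local}}\label{applocal}
Let $\Delta=\lk\omega$. This is a flag $2$-sphere. The vectors $\bl_i$ of its vertices lie in a lattice of rank three, and those of each triangle form a basis. Let $Z$ be the cycle of neighbours of $a$ in~$\Delta$. Put
\[
 m_{ij}=\int\eta_av_iv_jv_\omega\qquad(i,j\in\Delta).
\]
This matrix is symmetric, and~\eqref{balance} gives
\begin{equation}\label{rows}
 \sum_jm_{ij}\bl_j=0\qquad\text{for each }i.
\end{equation}
We must prove that $m_{aa}=0$ and $\sum_{k\in Z}m_{kk}=0$.

A partner $i$ of $a$ is \emph{active} if $s_{ai}\ne0$. By Lemma~\ref{partners}\,(d), no two active partners are adjacent. Let $Z'$ be obtained from $Z$ by removing the active partners. Let $J$ be the set of vertices of $\Delta$ outside $Z'\cup a$. A \emph{class} is a maximal subset of $Z'$ on which the vectors $\bl_k$ agree up to sign.

\smallskip
\emph{Step 1: remote sectors in $\Delta$.} For a triangle $t$ of $\Delta$ that avoids $a$, write $s(t)=s_a(t\cup\omega)$. Suppose that $s(t)\ne0$. By Theorem~\ref{scaling}, the chamber $t\cup\omega$ lies in a sector $\Omega$ remote from $a$, with some axis~$L$. By Lemma~\ref{stablesector}, $s_a$ is constant on~$\Omega$. A vertex of $\Omega$ adjacent to $a$ either lies in $V(L)$, or is a side of $\Omega$ and an active partner of~$a$. Hence $\omega\subset V(L)$. By Lemma~\ref{sectors}\,(b), exactly two vertices $k,k'$ of $\Delta$ lie in~$V(L)$. They belong to $Z$, they are not adjacent, and $\bl_k=\pm\bl_{k'}$.

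\smallskip
\emph{Step 2: zero entries.} We have $m_{kl}=0$ for distinct $k,l\in Z'$. This is clear unless $k$ and $l$ are adjacent. If they are, then $m_{kl}=\pm s(t)$ by~\eqref{bend}, where $t$ is the triangle on the edge $kl$ that avoids~$a$. If this were nonzero, Step~1 would make $k$ or $l$ an active partner.

Every row $j\in J$ is supported on~$Z'$. If $j$ is an active partner, then $m_{jl}=s_{aj}\int v_av_jv_lv_\omega$. By Lemma~\ref{partners}\,(a), this vanishes unless $l$ is one of the two neighbours of $j$ in~$Z$. These neighbours lie in $Z'$, and they belong to one class by Lemma~\ref{sectors}\,(c). If $j\in N(a)$, then the row is supported on $Z$ by~\eqref{inB}. It vanishes at the active partners by the previous case and symmetry.

\smallskip
\emph{Step 3: if $j\in J$ and $\bl_j\ne\pm\bl_a$, then}
\begin{equation}\label{classes}
 \sum_{k\in\pi}m_{jk}\bl_k=0\qquad\text{\emph{for every class }}\pi.
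\end{equation}
For an active partner $j$, this follows from Step~2 and~\eqref{rows}. So let $j\in N(a)$, and assume that its row is nonzero. By Lemma~\ref{stablesector}, $j$ is not an interior vertex of a sector remote from~$a$.

Consider $s$ on the circle of triangles around~$j$. By Step~1, each triangle with $s\ne0$ lies in a remote sector with side~$j$. The triangles at $j$ in this sector form an arc on which $s$ is constant. The arc runs between two edges $jk$ and $jk'$, with $k,k'\in Z$ and $\bl_k=\pm\bl_{k'}$.

Distinct arcs of this kind have no triangle in common. Otherwise an end $jx$ of one arc lies strictly inside the other. By Step~1, $x$ is then an active partner and a side of the second sector. By Lemma~\ref{sectors}\,(c), the second arc consists of the two triangles on~$jx$. The first arc contains one of these triangles, say $jxl$, and $l\in Z$. As $\bl_l$ and $\bl_x$ are independent, $jl$ is not the other end of the first arc, so it lies strictly inside that arc. Then $l$ is also an active partner. This is impossible, since $l$ is adjacent to~$x$.

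We now compute the jumps of $s$. By~\eqref{balance}, the number $\det(\bl_j,\bl_k,\bl_l)\int v_jv_kv_lv_\omega$ is the same for all coherently oriented triangles $jkl$ of~$\Delta$. Normalise the determinant so that this number is~$1$. The expansions of $\eta_a$ at two triangles on an edge $jk$ differ by a linear relation. By~\eqref{bend}, this relation is given by the function $m_{jk}\det(\bl_j,\bl_k,\,\cdot\,)$. So, as we go around $j$, the jump of $s$ across $jk$ is
\[
 m_{jk}\det(\bl_j,\bl_k,\bl_a),
\]
up to a sign that does not depend on~$k$. Each arc contributes opposite jumps at two vertices with parallel vectors. Hence the jumps at the vertices of any class add up to zero. This proves~\eqref{classes} for the classes whose vector is independent of $\bl_j$ and~$\bl_a$.

For the other classes, let $m_{jk}\ne0$ and $\det(\bl_j,\bl_k,\bl_a)=0$. Since $k$ is adjacent to both $a$ and $j$, the vectors $\bl_a$ and $\bl_j$ are primitive modulo $\bl_k$. They are proportional there, so they agree up to sign. Thus $\bl_k$ is parallel to $\bl_j+\bl_a$ or to $\bl_j-\bl_a$. These two vectors are independent, so~\eqref{rows} gives~\eqref{classes} for the at most two remaining classes.

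\smallskip
\emph{Step 4.} Let $J_0\subset J$ consist of the vertices with $\bl_j=\varepsilon_j\bl_a$, where $\varepsilon_j=\pm1$. For $k\in Z'$, put $u_k=m_{ka}+\sum_{j\in J_0}\varepsilon_jm_{kj}$. By Step~2, the relation~\eqref{rows} for the row $k$ reads
\[
 u_k\bl_a+m_{kk}\bl_k+\sum_{j\in J\setminus J_0}m_{kj}\bl_j=0 .
\]
Take the tensor product with $\bl_k$, and sum over a class $\pi$ with vector $\pm w$. The last terms cancel by~\eqref{classes}, and we get
\[
 \bl_a\otimes\sum_{k\in\pi}u_k\bl_k+\Bigl(\sum_{k\in\pi}m_{kk}\Bigr)w\otimes w=0 .
\]
The vectors $\bl_a$ and $w$ are independent, so both sums vanish. Active partners have zero diagonal entries, so adding over all classes gives $\sum_{k\in Z}m_{kk}=0$. It also gives $\sum_{k\in Z'}u_k\bl_k=0$. By~\eqref{rows} for the rows in $J_0$, this means that $\sum_{k\in Z'}m_{ak}\bl_k=0$. Finally, \eqref{rows} for the row $a$ gives $m_{aa}=0$.\qed

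\begin{thebibliography}{99}

\bibitem{bore66} A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. 224 (1966), 78--89.

\bibitem{brow72} W.~Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem{bemp17} V.~Buchstaber, N.~Erokhovets, M.~Masuda, T.~Panov and S.~Park, \emph{Cohomological rigidity of manifolds defined by $3$-dimensional polytopes}, Russian Math. Surveys 72 (2017), 199--256; arXiv:1610.07575.

\bibitem{bu-pa15} V.~Buchstaber and T.~Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{c-h-j} S.~Choi, T.~Hwang and H.~Jang, \emph{Strong cohomological rigidity of Bott manifolds}, arXiv:2202.10920.

\bibitem{c-m-m15} S.~Choi, M.~Masuda and S.~Murai, \emph{Invariance of Pontrjagin classes for Bott manifolds}, Algebr. Geom. Topol. 15 (2015), 965--986.

\bibitem{c-p-s10} S.~Choi, T.~Panov and D.~Y.~Suh, \emph{Toric cohomological rigidity of simple convex polytopes}, J. London Math. Soc. 82 (2010), 343--360.

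\bibitem{da-ja91} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{f-m-w} F.~Fan, J.~Ma and X.~Wang, \emph{Cohomological rigidity of manifolds with torus actions: I}, arXiv:2004.03362.

\bibitem{fe-is19} M.~Fedorchuk and A.~Isaev, \emph{Stability of associated forms}, J. Algebraic Geom. 28 (2019), 699--720.

\bibitem{fgil} X.~Fu, T.~Gong, S.~O.~Ivanov and Y.~Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{fu-st97} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem{kr-tr91} M.~Kreck and G.~Triantafillou, \emph{On the classification of manifolds up to finite ambiguity}, Canad. J. Math. 43 (1991), 356--370.

\bibitem{ma-su08} M.~Masuda and D.~Y.~Suh, \emph{Classification problems of toric manifolds via topology}, in: Toric topology, Contemp. Math. 460, Amer. Math. Soc., 2008, 273--286.

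\bibitem{or-ra70} P.~Orlik and F.~Raymond, \emph{Actions of the torus on $4$-manifolds. I}, Trans. Amer. Math. Soc. 152 (1970), 531--559.

\bibitem{pa-ra08} T.~Panov and N.~Ray, \emph{Categorical aspects of toric topology}, in: Toric topology, Contemp. Math. 460, Amer. Math. Soc., 2008, 293--322.

\bibitem{sull77} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{wiem15} M.~Wiemeler, \emph{Equivariantly homeomorphic quasitoric manifolds are diffeomorphic}, arXiv:1506.07999.

\end{thebibliography}

\end{document}
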